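\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb, enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks

\newcommand{\tM}{\overline{M}}
\newcommand{\tR}{\overline{R}}
\newcommand{\on}{\overline{\nabla}}
\newcommand{\br}{\mathbb{R}}
\newcommand{\la}{\lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\grad}{grad}
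\DeclareMathOperator{\Hess}{Hess}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary*}{Corollary}
\theoremstyle{remark}
\newtheorem{example}{Example}

\title[Einstein hypersurfaces of reducible symmetric spaces]{Einstein hypersurfaces of products of space forms and of reducible symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the Einstein hypersurfaces of all reducible Riemannian symmetric spaces. In a product of two space forms, they either have constant sectional curvature or split. In general there is a new family, which consists of complete, minimal, inhomogeneous hypersurfaces.
\end{abstract}

\maketitle

\section{Introduction}

The study of Einstein hypersurfaces goes back to the 1930s, when Fialkow \cite{Fia} determined those of the space forms. The other symmetric spaces of rank one were treated by several authors (see \cite[Theorem~1]{NP} for a summary), and the irreducible symmetric spaces of higher rank by Nikolayevsky and Park \cite[Theorem~2]{NP}.

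Much less is known when the ambient space is reducible. Leandro, Pina and dos Santos \cite{LPS} proved that Einstein hypersurfaces of $\mathbb{S}^n\times\br$ and $\mathbb{H}^n\times\br$ have constant sectional curvature. For other products, the classifications that we know of impose conditions on the full curvature tensor. Building on \cite{MaT,CT,LVWY}, among others, Kim, Nikolayevsky and Tojeiro \cite{KNT1} found all hypersurfaces of constant sectional curvature and dimension at least three in a product of two space forms. In \cite{KNT2} they classified the locally symmetric hypersurfaces of symmetric spaces.

In this article we weaken the hypothesis of constant sectional curvature in \cite{KNT1} to the Einstein condition, and we allow the ambient space to be any symmetric space. Hypersurfaces are smooth and immersed, and the Einstein constant is required to be constant in every dimension. The Euclidean de Rham factor, if there is one, is counted as a single factor.

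Let $P$ be an Einstein symmetric space of noncompact type, with Einstein constant $-\sigma^2$, $\sigma>0$. An Iwasawa decomposition gives, for each unit vector $u\in\fa$, a function $\psi_u$ on $P$ with unit gradient and constant Laplacian (see Section~\ref{s:ex}).

\begin{maintheorem}\label{thmA}
Let $M$ be a hypersurface with Einstein constant $\la$ of a simply connected symmetric space $\tM$. Then, near each point of an open dense subset, $M$ is an open part of $M'\times\tM''\subset\tM'\times\tM''=\tM$, where $\tM''$ is a {\rm(}possibly trivial{\rm)} product of de Rham factors with Einstein constant $\la$, and $M'\subset\tM'$ is a hypersurface with Einstein constant $\la$ for which, up to congruence, one of the following holds:
\begin{enumerate}[label={\rm(\roman*)}]
\item\label{A1} $\tM'$ is irreducible or Euclidean;
\item\label{A2} $\tM'$ is a product of two space forms and $M'$ has constant sectional curvature;
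\item\label{A3} $\tM'=P$ and $M'=\{\psi_u=0\}$, where $\Delta\psi_u=0$;
\item\label{A4} $\tM'=P\times\br$ and $M'=\{(x,h): e^{\sigma\psi_u(x)}=\cos\sigma h,\ |h|<\frac{\pi}{2\sigma}\}$, where $\Delta\psi_u=-\sigma$.
\end{enumerate}
In {\rm\ref{A3}} and {\rm\ref{A4}}, $P$ is as above and $\la=-\sigma^2$. Conversely, all these hypersurfaces are Einstein.
\end{maintheorem}

The hypersurfaces in \ref{A1} are listed in \cite{Fia,NP}, and those in \ref{A2} with $\dim M'\ge3$ in \cite[Theorem~A]{KNT1}. Those in \ref{A3} are the Einstein solvmanifolds of codimension one \cite{Wol,NP}. The family \ref{A4} appears to be new when $\rk P\ge2$. Its members are complete and minimal, and they are not locally homogeneous unless $u$ is tangent to a two-dimensional factor of $P$.

For two space forms we obtain a global statement.

\begin{maintheorem}\label{thmB}
Let $M^n$, $n\ge3$, be a connected Einstein hypersurface of a product $\tM^k(\kappa_1)\times\tM^{n-k+1}(\kappa_2)$ of two space forms, at most one of which is flat. Then either $M^n$ has constant sectional curvature, or it is locally the product of a hypersurface of one factor with the other factor.
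\end{maintheorem}

Thus, up to such products, the list in \cite{KNT1} contains all Einstein hypersurfaces. Theorem~\ref{thmB} fails for three factors: \ref{A4} gives an irreducibly placed, inhomogeneous example in $\mathbb{H}^2\times\mathbb{H}^3\times\br$, whose normal is tangent to no proper subproduct. Theorem~\ref{thmA} is also global for all hypersurfaces that are not covered by \cite{KNT2}.

\begin{corollary*}
A connected Einstein hypersurface of a simply connected symmetric space which is not locally symmetric is an open part of a single product $M'\times\tM''$, where $M'$ is as in {\rm\ref{A3}} or {\rm\ref{A4}}, or is a geodesic sphere of a quaternionic projective space or of the Cayley projective plane.
\end{corollary*}

We take from \cite{NP} the idea of differentiating the Einstein equation and separating cases by the rank of a Gauss map. Lemma~\ref{l:horo} extends a step of \cite{NP} to reducible spaces and non-minimal hypersurfaces. The main new difficulty is that $\tM$ need not be Einstein.

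\section{Preliminaries}\label{s:pre}

Let $\tM^{n+1}=\tM_1\times\dots\times\tM_m$ be the de Rham decomposition, $\varrho$ the Ricci operator of $\tM$, and $\rho_i$ the Einstein constant of $\tM_i$. Let $M^n$ be a hypersurface with Einstein constant $\la$ and unit normal $\xi=\xi_1+\dots+\xi_m$. In this section and in Section~\ref{s:class} we assume that
\begin{equation}\label{stand}
m\ge2,\qquad n\ge4,\qquad \xi_i\ne0\ \text{ everywhere, for all } i.
\end{equation}
We argue locally on an open dense subset. We therefore assume that the ranks and multiplicities which occur are constant, and that each of the finitely many functions considered vanishes either identically or nowhere.

Put $SX=\on_X\xi$, $H=\tr S$ and $J=\tR(\cdot,\xi)\xi$. Write $v^T$ for the part of $v$ tangent to $M$, and $r(X)=\ip{\varrho\xi}{X}$. The Einstein condition and the Codazzi equation are
\begin{gather}
S^2-HS=B-\la I,\qquad\text{where } BX=(\varrho X)^T-JX,\label{ein}\\
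(\nabla_XS)Y-(\nabla_YS)X=\tR(X,Y)\xi.\label{cod}
\end{gather}
Let $V_z$ and $E_b$ denote the eigenspaces of $S$ and of $B$. Each $E_b$ is $S$-invariant. If $S$ has two eigenvalues on it, their sum is $H$ and their product is $\la-b$.

At a given point let $\fa=\bigoplus\fa_i$, where $\fa_i$ is a maximal abelian subspace of $T\tM_i$ containing $\xi_i$ if $\tM_i$ is not flat, and $\fa_i=\br\xi_i$ if it is flat. Let $\cE$ be the orthogonal complement of $\xi_i$ in the flat factor ($\cE=0$ if there is none), and let $\fa_0=\fa\cap TM$. We have the root decomposition $T\tM=\fa\oplus\cE\oplus\bigoplus_{\alpha>0}\fp_\alpha$ (see \cite{Hel}). We regard roots as vectors of $\fa$, and write $m_\alpha=\dim\fp_\alpha$, $\rho_\alpha$ for the Einstein constant of the factor containing $\alpha$, and $\ve_\alpha$ for its sign. For $Y\in\fp_\alpha$ and $v,v'\in\fa$,
\begin{equation}\label{roots}
\tR(Y,v)v'=\ve_\alpha\alpha(v)\alpha(v')Y,\qquad \tR(\xi,Y)Y=\ve_\alpha\alpha(\xi)|Y|^2\alpha .
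\end{equation}
So $B$ acts on $\fp_\alpha$ as $b_\alpha=\rho_\alpha-\ve_\alpha\alpha(\xi)^2$. Note that $\alpha^T\neq0$ by \eqref{stand}. If $\tM_i$ is not flat and $0\ne v\in\fa_i$, the roots with $\alpha(v)\ne0$ span $\fa_i$, because their span is invariant under the Weyl group. In particular, $\rk J|_{T\tM_i}=1$ only if $\dim\tM_i=2$.

Let $t$ be the point of a fixed closed Weyl chamber which is conjugate to $\xi$; its component in the flat factor is the length of that of $\xi$. Locally on an open dense set, $t$ is a smooth map of constant rank into one face of the chamber. The eigenvalues of $B$ are functions of $t$. Differentiating $\xi$ in a frame in which it is represented by $t$ gives
\begin{equation}\label{dt}
SX\equiv dt(X)\mod \im J\oplus\cE,\qquad dt(X)\in\fa_0,
\end{equation}
since $\im J\oplus\cE$ is the tangent space to the isotropy orbit of $\xi$.

The subspace $Z=\ker J\cap TM$ is $B$-invariant. An eigenvector $v\in Z$ with eigenvalue $\beta$ satisfies $\varrho v-\beta v=r(v)\xi$, so there are two kinds of eigenvalues on $Z$.
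\begin{itemize}[leftmargin=1.5em]
\item If $r(v)=0$, then $\beta$ is one of the $\rho_i$. The value $\rho_i$ occurs unless it belongs to a single factor and that factor is a line or is non-flat of rank one.
\item If $r(v)\neq0$, then $\beta$ is a zero of $\sum|\xi_i|^2/(\rho_i-\beta)$. We call it \emph{secular}. There is exactly one secular eigenvalue strictly between any two consecutive eigenvalues of $\varrho$. It is simple on $Z$, with eigenvector $v=(\varrho-\beta)^{-1}\xi$, for which $r(v)=1$.
\end{itemize}
In particular, if $\dim Z\ge2$ and $B|_Z$ is scalar, then $\tM$ is Einstein. If $v$ is a \emph{unit} eigenvector for a secular eigenvalue $\beta$, differentiating $\beta=\ip{\varrho v}{v}$ and $\ip{v}{t}=0$ gives
\begin{equation}\label{dbeta}
d\beta=-2r(v)\ip{v}{dt}.
\end{equation}

Suppose that $\tM_1$ is non-flat of rank one and that $\rho_j=\rho'\ne\rho_1$ for all $j\ne1$. The secular eigenvalue is then $\beta=\rho_1-(\rho_1-\rho')|\xi_1|^2$. Hence a root $\alpha$ of $\tM_1$ has $b_\alpha=\beta$ if and only if $\ve_\alpha|\alpha|^2=\rho_1-\rho'$. We call such a root \emph{resonant}, and use the same term for the other factors.

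\begin{lemma}\label{l:alg}
\begin{enumerate}[label={\rm(\alph*)}]
\item\label{la} If $\tM_1$ has a resonant root, then either $\dim\tM_1=2$ and $\rho'=0$, or $\dim\tM_1>2$ and $0<\rho'/\rho_1<1$. At most one factor has a resonant root.
\item\label{lb} $B$ is not scalar.
\item\label{lc} If $\tM=\tM^2(\kappa)\times\br^{n-1}$ and $S\cE=0$, then $M$ is flat.
\end{enumerate}
\end{lemma}
\begin{proof}
Part \ref{la} follows from $\rho_1=\sum m_\alpha\ve_\alpha|\alpha|^2$, the sum being over the positive roots of $\tM_1$.

Suppose that $B$ is scalar. Then $\tM$ is not Einstein, because $J\ne0$ and $Z\ne0$. So $\dim Z=1$, there are two factors, each a line or of rank one, and all roots are resonant. By \ref{la}, one factor is a line and the other a surface, contrary to $n\ge4$.

In \ref{lc}, the Gauss equation shows that $\cE\neq0$ lies in the nullity of the curvature tensor of $M$. Thus $\la=0$, and since $\cE$ has codimension two in $TM$, the curvature vanishes.
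\end{proof}

For $X\in TM$, define a symmetric operator $K_X$ on $TM$ by $\ip{K_XY}{Y}=\ip{\tR(\xi,Y)Y}{X}$. If $X\in Z$, then $K_X=\tR(\cdot,X)\xi$, and this operator vanishes on $Z$.

\begin{lemma}\label{l:diff}
For $X\in V_w$, $Y\in V_z$ and $Y'\in V_{z'}$,
\begin{multline}\label{E}
(z+z'-H)\ip{(\nabla_XS)Y}{Y'}=zX(H)\ip{Y}{Y'}\\
-w\big(\ip{X}{Y}r(Y')+\ip{X}{Y'}r(Y)+2\ip{K_XY}{Y'}\big).
\end{multline}
If $|Y|=1$, $X\perp Y$ and $k=\ip{K_XY}{Y}$, then
\begin{gather}
(2z-H)X(z)=zX(H)-2wk,\label{I}\\
(z+w-H)X(z)=(H-w)k-z\,r(X),\label{II}\\
z\big((z+w-H)X(H)+(2z-H)r(X)\big)=k\big(2Hz+(2w+H)(w-H)\big).\label{III}
\end{gather}
\end{lemma}
\begin{proof}
Differentiating \eqref{ein} and using $\on\,\tR=0$ gives \eqref{E}, and $Y'=Y$ gives \eqref{I}. Now apply \eqref{E} to the triple $(Y,X,Y)$. We have $2\ip{K_YX}{Y}=-k$, and $\ip{(\nabla_YS)X}{Y}=X(z)+k$ by \eqref{cod}. This yields \eqref{II}. Eliminating $X(z)$ gives \eqref{III}.
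\end{proof}

\section{The examples}\label{s:ex}

Let $P=G/K$ be an Einstein symmetric space of noncompact type with Einstein constant $-\sigma^2$, base point $o$ and Cartan decomposition $\fg=\fk\oplus\fp$. Given an Iwasawa decomposition $\fg=\fk\oplus\fa\oplus\fn$ and a unit vector $u\in\fa$, define
\[
\psi_u(g\exp(v)\cdot o)=\ip{u}{v},\qquad g\in N=\exp\fn,\ v\in\fa .
\]
The gradient $\nu$ of $\psi_u$ is the left-invariant unit field on $AN\cong P$ determined by $u$. The Hessian is left-invariant; it vanishes on $\fa$ and equals $-\alpha(u)$ on $\fp_\alpha$, $\alpha>0$. Therefore
\begin{equation}\label{hess}
(\Hess\psi_u)^2=-\tR(\cdot,\nu)\nu,\qquad \Delta\psi_u=-\ip{\delta}{u},\qquad\text{where }\delta=\sum\nolimits_{\alpha>0}m_\alpha\alpha .
\end{equation}

\begin{example}[{\cite{Wol}, \cite[Example~1]{NP}}]\label{ex1}
If $\ip{\delta}{u}=0$, the hypersurface $\{\psi_u=0\}\subset P$ is minimal. By \eqref{ein} and \eqref{hess} it has Einstein constant $-\sigma^2$.
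\end{example}

\begin{example}\label{ex2}
Suppose that $\ip{\delta}{u}=\sigma$, and let
\[
\Gamma_u=\big\{(x,h)\in P\times\br:\ e^{\sigma\psi_u(x)}=\cos\sigma h,\ |h|<\tfrac{\pi}{2\sigma}\big\}.
\]
This hypersurface is closed and embedded, hence complete. Put $\tau=\cos\sigma h$. A unit normal is $\xi=\tau\nu+\sin(\sigma h)\partial_h$, and $T=-\sin(\sigma h)\nu+\tau\partial_h$ is tangent. We have $ST=\sigma\tau T$, while $S=\tau A$ on $T^\perp$, where $A=\Hess\psi_u$. So $H=0$. Moreover $BT=-\sigma^2(1-\tau^2)T$, and $B=-\sigma^2I+\tau^2A^2$ on $T^\perp$. Hence \eqref{ein} holds with $\la=-\sigma^2$.

By the Gauss equation, the squared norm of the curvature tensor of $\Gamma_u$ is a polynomial in $\tau^2$ with constant coefficients. The coefficient of $\tau^4$ is positive if $\rk A\ge2$. Thus $\Gamma_u$ is not locally homogeneous unless $u$ is tangent to a two-dimensional factor of $P$.

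For $u_0=\delta/|\delta|$ we have $|\delta|=\sum m_\alpha\alpha(u_0)$ and $\sigma^2=\sum m_\alpha\alpha(u_0)^2$, with all $\alpha(u_0)>0$. So $|\delta|>\sigma$ if $\dim P\ge3$. In that case the admissible vectors $u$ exist precisely when $\rk P\ge2$, and they form a sphere of dimension $\rk P-2$. For $P=\mathbb{H}^2\times\mathbb{H}^3$, with equal Einstein constants, $\delta=\sigma(1,\sqrt2)$ and one can take $u=\frac13(-1,2\sqrt2)$. For $P=\mathbb{H}^2$, the surface $\Gamma_u$ is a known minimal surface of constant curvature (see \cite{Dan}).
\end{example}

The first identity in \eqref{hess} characterises the level sets of the functions $\psi_u$. To prove this we use the theorem of Mostow and Vinberg \cite{Mos,Vin}: a solvable subalgebra of $\fg$ whose elements have only real eigenvalues in the adjoint representation is conjugate to a subalgebra of $\fa\oplus\fn$. Since $G=KAN$, the conjugation can be made by an element of $K$.

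\begin{lemma}\label{l:horo}
Let $L\subset P$ be a connected hypersurface with unit normal $\nu$, whose shape operator $A=\on\nu$ satisfies $A^2=-\tR(\cdot,\nu)\nu$. Then $L$ is congruent to an open part of some $\{\psi_u=0\}$, with $\nu=\grad\psi_u$.
\end{lemma}
\begin{proof}
The gradient at $\nu$ of a $K$-invariant polynomial on $\fp$ commutes with $\nu$, so it is orthogonal to $\im A$. Hence these polynomials are constant on the normals of $L$, and all the normals are conjugate. Assume that $o\in L$, put $u=\nu(o)$, and let $\cF$ be the component of the identity $e$ in the bundle $\{g\in G: g\cdot o\in L,\ g_*u=\nu\}$ over $L$.

Let $\fg_z$ be the eigenspaces of $\ad_u$, and $\fm=\bigoplus_{z\ne0}\fg_z$. Let $\cB$ be the multiple of the Killing form that extends the metric on $\fp$. Split the Maurer--Cartan form on $\cF$ in two ways:
\[
g^{-1}dg=\omega+\varphi\in\fp\oplus\fk,\qquad g^{-1}dg=\theta+\eta\in\fg_0\oplus\fm .
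\]
Then $\theta$ takes values in $\fg_0\cap u^\perp$. In the frame $g$ we have $A\omega=[\varphi,u]$ and $A^2=\ad_u^2$. If $A\omega=0$, then $\eta=0$. If $A\omega=z\omega$ with $z\neq0$, then $\eta=\omega-z^{-1}[u,\omega]\in\fg_{-z}$. The $\cB$-product of two such vectors with eigenvalues $z$ and $-z$ is $2\ip{\omega}{\omega'}=0$. So $U=\eta(T\cF)$ is a graded isotropic subbundle of $\cF\times\fm$ of rank $\frac12\dim\fm$, and it is its own orthogonal complement in $\fm$.

The connection $\cD=d+\ad_\theta$ on $\cF\times\fm$ preserves $\cB$ and the grading. Define tensors on $\cF$ by
\[
a(X,Y,W)=\cB(\cD_X\eta(Y),\eta(W)),\qquad C(X,Y,W)=\cB([\eta(X),\eta(Y)],\eta(W)).
\]
Then $a$ is skew in $Y,W$, and $C$ is totally skew. The Maurer--Cartan equation gives $a(X,Y,W)-a(Y,X,W)=-C(X,Y,W)$. So $a+\frac12C$ is symmetric in its first two arguments and skew in its last two, whence $a=-\frac12C$. Now let $\eta(Y)\in\fg_z$ and $\eta(W)\in\fg_{z'}$. If $z+z'\ne0$, then $a(X,Y,W)=0$ by the grading. If $z+z'=0$, then $[\eta(Y),\eta(W)]\in\fg_0$, so $C(X,Y,W)=0$. Therefore $a=C=0$. That is, $U$ is $\cD$-parallel and $[U,U]_{\fm}\subset U$. The curvature of $\cD$ is $-\ad_{[\eta(X),\eta(Y)]_{\fg_0}}$, so also $[[U,U]_{\fg_0},U]\subset U$.

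It follows that $\fu=U_e\oplus[U_e,U_e]_{\fg_0}$ is a subalgebra on which $\cB$ vanishes. By Cartan's criterion it is solvable. Then $\br u+\fu$ is solvable, and its derived algebra is $\fu$, because $[u,\fu]=U_e$. By Lie's theorem its elements have real eigenvalues. So we can choose the Iwasawa decomposition with $\br u+\fu\subset\fa\oplus\fn$. Then $u\in(\fa\oplus\fn)\cap\fp=\fa$ and $U_e=[u,U_e]\subset\fn$.

Let $g(s)$ be a curve in $\cF$ starting at $e$, and solve $g_0^{-1}g_0'=\theta(g')$, $g_0(0)=e$. Since $U$ is parallel, $\tilde g=gg_0^{-1}$ satisfies $\tilde g^{-1}\tilde g'=\Ad(g_0)\eta(g')\in U_e$. So $\tilde g\in N$ and $\psi_u(g\cdot o)=\psi_u(g_0\cdot o)$. Finally, $g_0$ lies in the connected reductive group with Lie algebra $\fg_0\cap u^\perp$. The Iwasawa decomposition of that group gives $g_0\cdot o\in N\exp(\fa\cap u^\perp)\cdot o$. Hence $\psi_u(g\cdot o)=0$.
\end{proof}

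\section{The classification}\label{s:class}

The following is the main step towards Theorem~\ref{thmA}.

\begin{theorem}\label{main}
Let $M^n\subset\tM^{n+1}$ be an Einstein hypersurface satisfying \eqref{stand}. Then, locally on an open dense subset, one of the following holds:
\begin{enumerate}[label={\rm(\alph*)}]
\item\label{ma} $\tM$ is a product of two space forms and $M$ has constant sectional curvature;
\item\label{mb} $M$ is congruent to an open part of a hypersurface in Example~{\rm\ref{ex1}} or~{\rm\ref{ex2}}.
\end{enumerate}
\end{theorem}

The situation of Lemma~\ref{l:alg}\ref{lc} falls under \ref{ma}, and we exclude it from now on. We begin with two lemmas on the non-minimal case.

\begin{lemma}\label{l:func}
If $H\ne0$, the principal curvatures are locally functions of $t$.
\end{lemma}
\begin{proof}
By \eqref{ein} it suffices to prove this for $H$. Suppose that $dH$ does not vanish on $\ker dt$. The principal curvatures are $\frac12(H\pm q_b)$, where $q_b=\sqrt{H^2+4(b-\la)}$ for $b\neq\la$ and $q_\la=H$. Adding them gives $\sum_b n_bq_b=(2-n)H$, where $n_b$ is the number of plus signs minus the number of minus signs on $E_b$. Along a fibre of $t$ the numbers $b$ are constant, and the $q_b$ are linearly independent functions of $H$. So $n_\la=2-n$, that is, $\dim V_0-\dim V_H=n-2$. As $E_\la\ne TM$ by Lemma~\ref{l:alg}\ref{lb}, we get $E_\la=\ker S$ and $\dim E_\la=n-2$.

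Suppose that $b_\alpha\equiv\la$ for a root with $\alpha(\xi)\neq0$. Then $\alpha(t)$ is constant, so $S\alpha^T=0$ by \eqref{dt}. For $X=\alpha^T$ and $Y\in\fp_\alpha$, equations \eqref{II} and \eqref{roots} give $H\alpha(\xi)|\alpha^T|^2=0$, which is false. Hence $\im J\perp E_\la$ and $\rk J\le2$.

If $\rk J=2$, then $Z=E_\la$, so $\tM$ is Einstein and has no flat factor. It is then a product of two surfaces, contrary to $n\ge4$. If $\rk J=1$, then $\tM=\tM^2(\kappa)\times\br^{n-1}$, and the eigenspaces of $B$ are $\cE$ and its orthogonal complement, which contains $\im J$. So $\cE=E_\la=\ker S$, which we have excluded.
\end{proof}

\begin{lemma}\label{l:diag}
If $H\ne0$, then $\xi$ is regular, that is, $\ker J=\fa\oplus\cE$, and $S$ preserves $\fa_0$, $\cE$ and each $\fp_\alpha$. If $\dim\fa\ge3$, then $S|_{\fa_0}$ is invertible, $t$ is a submersion into the unit sphere of $\fa$, and the $b_\alpha$ are pairwise distinct.
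\end{lemma}
\begin{proof}
Let $F=(\im J\oplus\cE)^\perp\supset\fa$ and $\cN=F\cap\ker S$.

\emph{Suppose first that $\cN\ne0$.} For a local section $c$ of $\cN$, put $K=K_c$ and $S'=\nabla_cS$. We claim that
\begin{equation}\label{KS}
HK=r(c)S .
\end{equation}
Let $e_a$ be an orthonormal principal frame, with principal curvatures $z_a$. By \eqref{dt} and Lemma~\ref{l:func}, $c(z_a)=0$, so $S'_{ab}=0$ whenever $z_a=z_b$. We have $(\nabla_{e_a}S)c=(S'+K)e_a$ by \eqref{cod}, and $2\ip{K_{e_a}c}{e_b}=-K_{ab}$. So \eqref{E} for the triple $(e_a,c,e_b)$ reads
\[
(z_b-H)(S'_{ab}+K_{ab})=z_a(K_{ab}-r(c)\delta_{ab}).
\]
If $z_a=z_b$, this says $HK_{ab}=r(c)z_a\delta_{ab}$. If $z_a\neq z_b$, interchanging $a$ and $b$ and subtracting gives $S'_{ab}=-2K_{ab}$. In particular,
\begin{equation}\label{trace}
H\tr(SK_c)=r(c)\tr S^2\qquad\text{for all } c\in\cN .
\end{equation}
By \eqref{cod}, $\ip{S'c}{X}=\ip{(\nabla_XS)c}{c}=0$ for all $X$, so $S\nabla_cc=0$. Since $\xi$ is parallel along the integral curves of $c$, so is $F$. Hence $\nabla_cc\in\cN$. Differentiate \eqref{trace} along $c$, and subtract \eqref{trace} for $\nabla_cc$. The result is $0=\tr(S'K)=-2\sum_{z_a\ne z_b}K_{ab}^2$, which proves \eqref{KS}.

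Let $c\ne0$. It has a nonzero component in some non-flat factor. Choosing $\fa$ to contain $c$, we find a root with $\alpha(c)\alpha(\xi)\ne0$, so $K\neq0$. By \eqref{KS}, $r(c)\neq0$ and $S$ is a multiple of $K$. Thus $Z\subset\ker S\subset E_\la$ and $\la$ is secular, so $\dim Z=1$. Therefore $\dim\fa=2$, $\xi$ is regular, $\cE=0$, and $S$ is scalar on each $\fp_\alpha$. The lemma holds in this case.

\emph{Now suppose that $\cN=0$.} By \eqref{dt}, $dt$ maps onto $F\cap TM$. So $F=\fa$ and $t$ is a submersion into the unit sphere. An identity between functions of $t$ then holds on an open subset of that sphere.

Suppose that $b_\alpha\equiv b_\gamma$ for distinct positive roots. Then $\ve_\alpha\alpha(t)^2-\ve_\gamma\gamma(t)^2=(\rho_\alpha-\rho_\gamma)|t|^2$ on $\fa$. This forces $\rho_\alpha\neq\rho_\gamma$, so $\alpha\perp\gamma$ and $\ve_\alpha|\alpha|^2=\rho_\alpha-\rho_\gamma=-\ve_\gamma|\gamma|^2$. But then $\rho_\alpha\rho_\gamma<0$ and $|\alpha|^2>|\rho_\alpha|$, which is impossible. So the $b_\alpha$ are distinct. They are also nonconstant, so they differ from all the $\rho_i$. If $\cE\ne0$, the eigenvalue $0$ of $B$ on $\cE$ does not occur on $\fa_0$.

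Hence the lemma follows from \eqref{ein} unless some $b_\alpha$ coincides with a secular eigenvalue $\beta$. Assume that it does, and let $v=(\varrho-\beta)^{-1}\xi$. Differentiating $b_\alpha=\beta$ and using \eqref{dbeta} shows that $\alpha^T$ is parallel to $v$. Say that $\alpha\in\fa_1$. Comparing components, we see that the $\rho_j$, $j\neq1$, are all equal, and that $\alpha$ is parallel to the first component of $t$ for an open set of values of $t$. So $\tM_1$ has rank one and $\alpha$ is resonant. We have $E_\beta=\fp_\alpha\oplus\br v$, and it remains to show that $v$ is principal.

Suppose that it is not. Then $S$ has two eigenvalues $w\ne w'$ on $E_\beta$, and each of $V_w$, $V_{w'}$ contains a vector whose $\fa$-component is $v$. Every other eigenspace of $B$ is a root space, or $\cE$, or lies in $\fa_0$. Let $Y\in V_z$ be a unit vector in one of them. Put $k=\ip{K_vY}{Y}$, and let $z_v$ be the derivative of $z=z(t)$ in the direction $v$. By \eqref{roots} and \eqref{dt}, equation \eqref{II} for our two vectors gives
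\[
(z-w')wz_v=w'k-z,\qquad (z-w)w'z_v=wk-z .
\]
Subtracting, we get $zz_v=-k$, and then
\begin{equation}\label{mix}
(Hz-ww')k=z^2 .
\end{equation}
For $Y\in\fa_0$ we would get $z=0$, contrary to $\cN=0$. So $\dim\fa=2$ and $m=2$. Let $Y$ be tangent to $\tM_i$, with $JY=jY$. Then $k=j/(\rho_i-\beta)$, and $Hz-ww'=z^2+j+\beta-\rho_i$ by \eqref{ein}. So \eqref{mix} becomes $(z^2+j)(j+\beta-\rho_i)=0$. The second factor is the difference of two distinct eigenvalues of $B$. Therefore
\begin{equation}\label{zj}
z^2=-j,\qquad Hz=\la-\rho_i .
\end{equation}

If $\tM_2$ is flat, then $\dim\tM_1=2$ and $S\cE=0$, which we have excluded. So $\tM_2$ is not flat. By \eqref{zj}, $S$ is scalar on $T\tM_2\cap\xi_2^\perp$, say equal to $z$, and $\tM_2=\tM^{q+1}(\kappa_2)$ with $z^2=-\kappa_2|\xi_2|^2$. If $\tM_1$ had a second positive root, \eqref{zj} would make both $H^2|\xi_1|^2$ and $H^2|\xi_2|^2$ constant, and $t$ would be constant. So $\tM_1=\tM^{p+1}(\kappa_1)$, and $\kappa_1/\kappa_2>0$ by Lemma~\ref{l:alg}\ref{la}. With $e=\la-\rho_2$ we have
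\[
w+w'=H=e/z,\qquad ww'=\la-\beta=e+(\kappa_1/\kappa_2)z^2 .
\]
Taking the trace of $S$ gives $(p-1)H+2qz=l(w-w')$ for some integer $l$. Hence
\[
\big((p-1)e/z+2qz\big)^2=l^2\big(e^2/z^2-4e-4(\kappa_1/\kappa_2)z^2\big).
\]
As $z$ is not constant, we may compare the coefficients of $z^2$. This gives $q^2=-l^2\kappa_1/\kappa_2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{main}}]
There are three cases to consider.

\vspace{1ex}
\underline{Case 1. $H\equiv0$}. Here $S^2=B-\la I$. For distinct eigenvalues $\beta,b$ of $B$ we claim that
\begin{equation}\label{M}
(\beta-\la)\ip{K_XY}{Y}=(b-\la)\,r(X)|Y|^2,\qquad X\in E_\beta,\ Y\in E_b .
\end{equation}
For principal $X\in V_w$ and $Y\in V_z$ this is \eqref{III}. If $z\neq0$ and $Y'\in V_{-z}$, then $w\ip{K_XY}{Y'}=0$ by \eqref{E}. The claim follows by linearity in $X$.

Suppose that $\tM$ is Einstein, with constant $\rho$. Take $X=\alpha^T\in E_\rho$ and $Y\in\fp_\alpha$, where $\alpha(\xi)\neq0$. Then \eqref{M} gives $\la=\rho$. So $S^2=-J$ and $\tM$ is of noncompact type. By Lemma~\ref{l:horo} and \eqref{hess}, we obtain Example~\ref{ex1}.

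Suppose that $\tM$ is not Einstein. Apply \eqref{M} to a secular eigenvalue $\beta$ and $X=v=(\varrho-\beta)^{-1}\xi$. Since $B$ is not scalar, $\beta\ne\la$, and so $\beta>\la$. Since $K_v$ vanishes on $Z$, every other eigenvalue of $B|_Z$ equals $\la$. Hence there is only one secular eigenvalue, and $\varrho$ has exactly two eigenvalues $\rho'<\beta<\rho''$. On $\fp_\alpha$ we have $K_v=(\rho_\alpha-b_\alpha)/(\rho_\alpha-\beta)$, so \eqref{M} gives
\[
(\beta-b_\alpha)(\rho_\alpha-\la)=0 .
\]
Consequently, an eigenvalue of $\varrho$ different from $\la$ belongs to a single factor, and that factor is a line, or has rank one with all its roots resonant. This applies to $\rho''$. If it also applied to $\rho'$, Lemma~\ref{l:alg}\ref{la} would give $n=2$. So $\rho'=\la$. Then $S^2=-J$ on the root spaces with $\rho_\alpha=\la$, whence $\la\le0$. If the factor of $\rho''$ is not a line, its resonant root has $\ve_\alpha|\alpha|^2=\rho''-\la>0$. Lemma~\ref{l:alg}\ref{la} then gives $\la=0$ and $\tM=\tM^2(\kappa)\times\br^{n-1}$, and $S\cE=0$, which we have excluded. Therefore $\tM=P\times\br$, where $P$ has Einstein constant $\la=-\sigma^2<0$.

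Write $\xi=\cos\phi\,\nu+\sin\phi\,\partial_h$, with $\nu$ a unit vector tangent to $P$ and $|\phi|<\pi/2$. Let $T=-\sin\phi\,\nu+\cos\phi\,\partial_h$. Then
\[
S^2T=\sigma^2\cos^2\phi\,T,\qquad S^2=-\cos^2\phi\,\tR(\cdot,\nu)\nu\quad\text{on } T^\perp .
\]
The operator $-\tR(\cdot,\nu)\nu$ is nonnegative, has trace $\sigma^2$, and has rank at least two by \eqref{stand}. So its eigenvalues are less than $\sigma^2$, and $ST=\pm\sigma\cos\phi\,T$. Changing the sign of $\xi$ if necessary, we take the plus sign. From $SX=X(\phi)T+\cos\phi\,\on_X\nu$ we see that $\phi$ depends only on $h$, that $d\phi/dh=\sigma$, and that $\on_T\nu=0$. Moreover, the slices $h=\mathrm{const}$ of $M$ satisfy the hypothesis of Lemma~\ref{l:horo}. So one of them is a level set of some $\psi_u$, and the integral curves of $T$ project to gradient lines of $\psi_u$. Thus $\psi_u$ is a function of $h$ on $M$, with derivative $-\tan\phi$. It follows that $e^{\sigma\psi_u}$ is a constant multiple of $\cos\sigma(h-h_0)$. Finally, $H=0$ gives $\ip{\delta}{u}=\sigma$. After translations along $u$ and $\br$, this is Example~\ref{ex2}.

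\vspace{1ex}
\underline{Case 2. $H\ne0$ and $\dim\fa\ge3$}. We show that this case does not occur. Lemma~\ref{l:diag} applies. For a principal vector $X\in\fa_0\cap V_w$, consider the affine function
\[
\ell_X(z)=(z+w-H)X(H)+(2z-H)r(X).
\]
At least two positive roots are nonzero on $X$. Indeed, otherwise $X$ would lie in the sum of one factor of rank one and the flat factor. A secular eigenvector has nonzero components in all factors, so we would have $\dim\fa=2$. An eigenvector of $\varrho$ would be parallel to some $\xi_i$, hence not tangent to $M$.

If $\ell_X$ vanished identically, \eqref{III} would give $2Hz=(2w+H)(H-w)$ on two different root spaces, whereas the $b_\alpha$ are distinct. So $\ell_X\not\equiv0$. On the other hand, \eqref{III} gives $\ell_X(z)=0$ if $z$ is the principal curvature of a vector in $\fa_0\cap X^\perp$, since then $z\ne0$ and $k=0$. Hence $S$ is scalar on $\fa_0\cap X^\perp$, for every principal $X\in\fa_0$.

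Suppose that $S|_{\fa_0}=wI$. Then $\tM$ is Einstein, with constant $\rho$ say, and $r=0$. So $X(H)\ne0$ and $H=2w$. But then $w^2=\la-\rho$ by \eqref{ein}, and $H$ is constant, a contradiction. Therefore $\dim\fa_0=2$, and $\fa_0$ has an orthonormal principal basis $X_1,X_2$ with nonzero principal curvatures $w_1\ne w_2$. Put $s=w_1+w_2$ and $\pi=w_1w_2$. We have
\begin{equation}\label{ell}
(s-H)X_i(H)+(2w_j-H)r(X_i)=0,\qquad\{i,j\}=\{1,2\}.
\end{equation}

\emph{Suppose that $s\neq H$.} Then $r(X_i)\neq0$, since otherwise $\ell_{X_i}\equiv0$. So the eigenvalues $\beta_i=w_i^2-Hw_i+\la$ are secular. By \eqref{dbeta}, $d\beta_i=-2w_ir(X_i)\ip{X_i}{\cdot}$, and these two forms are independent. As $dH$ vanishes on $\ker dt=\fa_0^\perp$, equation \eqref{ell} reads
\[
2(s-H)\,dH=\frac{2w_2-H}{w_1}\,d\beta_1+\frac{2w_1-H}{w_2}\,d\beta_2 .
\]
Substituting $d\beta_i=(2w_i-H)dw_i-w_i\,dH$, we get
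\begin{equation}\label{pfaff}
4(s-H)\,dH=(4\pi-2Hs+H^2)\,\frac{d\pi}{\pi}.
\end{equation}
So $dH$ is a multiple of $d\pi$. The $\beta_i$ are smooth functions of $s,\pi,H$, hence $ds\wedge d\pi\neq0$. Thus $H=H(\pi)$, and \eqref{pfaff} is an identity in $s$. It gives $2\pi H'=-H$ and $-4\pi HH'=4\pi+H^2$. These imply $H^2=4\pi$, and so $2\pi H'=H$, contrary to $H\neq0$.

\emph{Suppose that $s=H$.} Then $B|_{\fa_0}$ is scalar, so $\tM$ is Einstein, $r=0$, and $X_i(H)\neq0$. Also $\pi=\la-\rho$ is constant. Let $z$ run over the principal curvatures on the root spaces, with multiplicities, so that $\sum z=0$. No $z$ vanishes identically, because the $b_\alpha$ are not constant. Eliminating $k$ from \eqref{I} and \eqref{II} gives
\begin{equation}\label{dz}
2H(z-a_j)X_i(z)=w_jzX_i(H),\qquad a_j=\frac{w_j^2+3\pi}{2H},\qquad\{i,j\}=\{1,2\}.
\end{equation}
In particular $z\neq a_j$, and differentiating $\sum z=0$ yields
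\begin{equation}\label{sums}
\sum\frac{z}{z-a_1}=\sum\frac{z}{z-a_2}=0 .
\end{equation}
Let $\Sigma=\sum z/(z-a_1)^2$. By \eqref{sums}, $a_1\Sigma=\sum z^2/(z-a_1)^2>0$. Denote by a prime the derivative along $X_1/X_1(H)$. Differentiate the first sum in \eqref{sums}, and use \eqref{dz}, partial fractions and \eqref{sums}:
\[
a_1'\Sigma=\frac{a_1w_2}{2H}\sum\frac{z}{(z-a_1)^2(z-a_2)}=\frac{a_1w_2\,\Sigma}{2H(a_1-a_2)} .
\]
Since $2(a_1-a_2)=w_1-w_2$, this gives $a_1'/a_1=w_2/(H(w_1-w_2))$. On the other hand, $s'=1$ and $\pi'=0$ give $w_1'=w_1/(w_1-w_2)$, so the definition of $a_1$ yields
\[
\frac{a_1'}{a_1}=\frac{2w_1}{(w_1-w_2)(w_1+3w_2)}-\frac1H .
\]
Comparing the two expressions, we get $2H=w_1+3w_2$. Thus $w_1=w_2$, a contradiction.

\vspace{1ex}
\underline{Case 3. $H\neq0$ and $\dim\fa=2$}. There are two factors, each flat or of rank one. Put
\[
t_i=|\xi_i|,\qquad c=t_1^2,\qquad e_i=\la-\rho_i,\qquad D_i=T\tM_i\cap\xi_i^\perp,\qquad T=\tfrac{t_2}{t_1}\xi_1-\tfrac{t_1}{t_2}\xi_2 .
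\]
By Lemma~\ref{l:diag}, $ST=\mu T$ and $SD_i\subset D_i$. Let $H_0=H-\mu$, and let a dot denote the derivative along $t_1t_2T$. Then $\dot c=2c(1-c)\mu$.

Let $Y\in D_i\cap V_z$ be a unit vector with $JY=\kappa t_i^2Y$. By \eqref{ein},
\begin{equation}\label{G}
G:=z^2+\kappa t_i^2=Hz-e_i .
\end{equation}
For $i=1$ we have $\ip{\nabla_YT}{Y}=zt_2/t_1$ and $\ip{K_TY}{Y}=\kappa t_1t_2$, and similarly for $i=2$. So \eqref{cod} gives
\begin{equation}\label{ode}
\begin{aligned}
\dot z&=(1-c)(\mu z-G), &\qquad \dot G&=2(1-c)(\mu-z)G &\qquad&(i=1),\\
\dot z&=-c(\mu z-G), & \dot G&=-2c(\mu-z)G &&(i=2).
\end{aligned}
\end{equation}

\emph{Step 1. Both factors are space forms, and $S$ is scalar on each $D_i$, apart from a possible kernel in $\cE$.}

If $\mu=0$, then $t$ is constant, and hence so is $z$. So $G=0$ and $z=e_i/H$. Thus $S$, and therefore $B$, is scalar on each $D_i$, which proves the assertion. Assume that $\mu\ne0$, so that $c$ is not constant.

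Let $\tM_i$ be a space form of curvature $\kappa$, and suppose that $S$ has two eigenvalues $z\neq z'$ on $D_i$. The intersections of $M$ with the slices parallel to $\tM_i$ are hypersurfaces of $\tM_i$ with the two constant principal curvatures $z/t_i$ and $z'/t_i$. Cartan's identity \cite{Car} gives $zz'+\kappa t_i^2=0$. Also $zz'=e_i+\kappa t_i^2$ by \eqref{G}. As $t_i$ is not constant, $\kappa=0$ and $zz'=0$, as asserted.

Now suppose that $\tM_1$ is not a space form. Then $D_1=\fp_\alpha\oplus\fp_{2\alpha}$; put $\kappa=\ve_\alpha|\alpha|^2$. Substituting $G=Hz-e_1$ in the equation for $\dot G$, we see that all eigenvalues of $S|_{D_1}$ are zeros of one quadratic polynomial, with leading coefficient $2H(1-c)\ne0$. Since $b_\alpha\ne b_{2\alpha}$, it follows that $S=zI$ on $\fp_\alpha$ and $S=z'I$ on $\fp_{2\alpha}$. There are $X,Y\in\fp_\alpha$ and $W\in\fp_{2\alpha}$ with $\ip{\tR(X,Y)\xi}{W}\neq0$. Subtract \eqref{E} for $(Y,X,W)$ from \eqref{E} for $(X,Y,W)$. By \eqref{cod} and the first Bianchi identity,
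\[
(z+z'-H)\ip{\tR(X,Y)\xi}{W}=3z\ip{\tR(X,Y)\xi}{W},
\]
so $z'=H+2z$. Equation \eqref{G} for $z$ and for $z'$, the latter with $4\kappa$ in place of $\kappa$, now gives $Hz=e_1/2$. Hence
\begin{equation}\label{ze}
G=z^2+\kappa c=-e_1/2 .
\end{equation}
If $e_1=0$, then $z=0$ and $\kappa c=0$, which is false. So $G$ is a nonzero constant, and $\mu=z$ by \eqref{ode}. Thus $B$ has the same eigenvalue on $T$ and on $\fp_\alpha$, and $\alpha$ is resonant.

By Lemma~\ref{l:alg}\ref{la}, $\tM_2$ is not flat and has no resonant root. By what we have just proved, $\tM_2=\tM^{q+1}(\kappa_2)$ and $S|_{D_2}=yI$, and moreover $\kappa_2/\kappa>0$. We have
\[
H=\frac{e_1}{2z}=(m_\alpha+1)z+m_{2\alpha}(H+2z)+qy,
\]
so $y=C_1z+C_2/z$ with real constants $C_1,C_2$. Substitute this and \eqref{ze} in $y^2+\kappa_2(1-c)=Hy-e_2$. Since $z$ is not constant, the coefficient of $z^2$ gives $C_1^2+\kappa_2/\kappa=0$, a contradiction. By symmetry, $\tM_2$ is also a space form.

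\emph{Step 2. $M$ has constant sectional curvature.}

If $\cE\cap\ker S\neq0$, this subspace lies in the nullity of the curvature tensor of $M$, and $\la=0$. It suffices to prove that the curvature is constant on its orthogonal complement, so we remove it from $D_i$. Then $S=xI$ on $D_1$ and $S=yI$ on $D_2$, where $\dim D_1=p$ and $\dim D_2=q$. Let $\kappa_1,\kappa_2$ be the curvatures of the factors, and let $G_1,G_2$ be the functions \eqref{G} for $x$ and $y$. The curvature operator is diagonal in a principal frame, with sectional curvatures
\begin{gather*}
K_{01}=\mu x+\kappa_1(1-c),\qquad K_{02}=\mu y+\kappa_2c,\\
K_{11}=x^2+\kappa_1,\qquad K_{22}=y^2+\kappa_2,\qquad K_{12}=xy,
\end{gather*}
where the index $0$ refers to $T$. The Einstein condition is
\begin{equation}\label{ric}
pK_{01}+qK_{02}=K_{01}+(p-1)K_{11}+qK_{12}=K_{02}+(q-1)K_{22}+pK_{12}=\la,
\end{equation}
with one expression omitted if $pq=0$. If $pq=0$ or $p=q=1$, it gives constant curvature at once. So let $p,q\ge1$ and $p+q\ge3$. Neither $x$ nor $y$ vanishes identically: for a non-flat factor this follows from \eqref{ode}, and for a flat factor we have removed the kernel.

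If $x$ and $y$ are constant, \eqref{ode} says that $K_{01}=K_{11}$ and $K_{02}=K_{22}$. Then \eqref{ric} shows that all the curvatures are equal. Assume that $(x,y)$ is not constant. By \eqref{ric}, the sum $p(p-1)K_{11}+2pqK_{12}+q(q-1)K_{22}$ is constant, and therefore so is
\[
Q(x,y)=(px+qy)^2-px^2-qy^2 .
\]
The form $Q$ is nondegenerate and indefinite. So $(x,y)$ moves on a hyperbola or on a null line of $Q$, and we can write
\[
(x,y)=s(x_0,y_0)+s^{-1}(x_1,y_1),\qquad Q(x_0,y_0)=0,
\]
with a nonconstant function $s$, where $(x_1,y_1)=0$ for a line. We may assume that $x_0y_0\ne0$: at most one coordinate axis is null, as $p+q\geq3$, and the curve does not lie in an axis. Also $x_0\neq y_0$, since $Q(1,1)>0$. The number $h_0=px_0+qy_0$ satisfies
\begin{equation}\label{h0}
h_0^2=px_0^2+qy_0^2>\max(x_0^2,y_0^2).
\end{equation}
Eliminating $H$ from the two equations \eqref{G} gives
\[
(\kappa_1y+\kappa_2x)\,c=xy(y-x)+(e_2+\kappa_2)x-e_1y .
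\]
The right-hand side grows like $s^3$. Hence $c$ is an even rational function of $s$, with $c\sim Cs^d$ as $s\to\infty$, where $C\neq0$ and $d\ge2$. By \eqref{G}, $H$ and $\mu$ are odd rational functions of $s$. By \eqref{ode}, $\dot s$ is rational too. So our equations are identities between rational functions, and we may let $s\to\infty$ in them.

From $\dot x=(1-c)(e_1-H_0x)$ and $H_0=px+qy$ we get $\dot s/s\sim h_0sc$. Thus, for a nonzero rational function $f$ that grows like $s^l$,
\begin{equation}\label{deg}
l=\lim_{s\to\infty}\frac{\dot f}{h_0sc\,f}.
\end{equation}
For $f=c$ this gives $\mu\sim-dh_0s/2$. So $H=O(s)$, and \eqref{G} shows that $\kappa_1c$ and $\kappa_2c$ are $O(s^2)$. One of the $\kappa_i$ is nonzero, hence $d=2$. Then $H=\mu+H_0=o(s)$, and since $H$ is odd, $H=O(1/s)$. By \eqref{G}, both $G_1$ and $G_2$ are bounded. Their terms of order $s^2$ give $\kappa_1C=-x_0^2$ and $\kappa_2C=y_0^2$, so $\kappa_1\kappa_2<0$.

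If $G_1\not\equiv0$, then \eqref{ode} and \eqref{deg} show that $G_1$ grows like $s^l$ with $l=2(1+x_0/h_0)$. This exponent is positive by \eqref{h0}, which is impossible. The same argument applies to $G_2$, with $y_0$ in place of $x_0$. So $x^2+\kappa_1c=y^2+\kappa_2(1-c)=0$. As $0<c<1$ on $M$, both $\kappa_i$ are negative. This contradicts $\kappa_1\kappa_2<0$ and finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{thmA}}]
Near each point of an open dense set, every $\xi_i$ vanishes either identically or nowhere. Let $\tM''$ be the product of the factors with $\xi_i\equiv0$. Its tangent distribution is tangent to $M$, so $M$ is locally $M'\times\tM''$. Such a product has Einstein constant $\la$ if and only if both of its factors do.

If $\tM'$ has a single de Rham factor, we are in case \ref{A1}. If it has at least two and $\dim M'\le3$, then $\dim\tM'\le4$. So $\tM'$ is a product of two space forms, and the Einstein manifold $M'$ has constant curvature. Otherwise $M'$ satisfies \eqref{stand}, and Theorem~\ref{main} applies. The converse was verified in Examples~\ref{ex1} and~\ref{ex2}.
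\end{proof}

\section{Global consequences}

We use the fact that an Einstein metric in dimension at least three is real analytic in harmonic coordinates \cite{DK}.

\begin{proof}[Proof of Theorem~{\rm\ref{thmB}}]
Suppose that $M$ does not have constant sectional curvature. By analyticity, no open subset of it does. We check that Theorem~\ref{thmA} cannot then hold with $\tM'=\tM$ on any open set.

Case \ref{A2} is excluded by assumption. Case \ref{A4} does not occur, since $P$ would have rank one and dimension at least three. In case \ref{A3}, both factors are hyperbolic spaces and the induced metric has the form $ds^2+e^{2a_1s}g_1+e^{2a_2s}g_2$, with $g_i$ flat of dimension $p_i$. The Einstein condition gives $a_i(p_1a_1+p_2a_2)=\sigma^2$ for $i=1,2$. So $a_1=a_2$, and the curvature is constant.

Hence $|\xi_1||\xi_2|=0$ on a dense set, and therefore everywhere. Since $M$ is connected, one of the two components of the normal vanishes identically, and $M$ is locally a product.
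\end{proof}

\begin{proof}[Proof of the Corollary]
By \cite{Fia} and \cite[Theorems~1 and~2]{NP}, an Einstein hypersurface of a Euclidean or irreducible symmetric space is locally symmetric, or is locally as in Example~\ref{ex1}, or is locally a geodesic sphere, of a radius determined by the ambient space, in a quaternionic projective space or in the Cayley projective plane.

By analyticity, $\nabla R\neq0$ on a dense subset of $M$. So Theorem~\ref{thmA} shows that, locally on a dense open set, $M$ is part of one of the closed, embedded, analytic hypersurfaces $M'\times\tM''$ in the statement. On these, $|H|$ takes only finitely many values. By continuity, $|H|$ is constant on $M$. Hence $M$ is an analytic hypersurface, by elliptic regularity. Being connected, it lies entirely in any one of these hypersurfaces that contains an open part of it.
\end{proof}

\end{document}
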